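\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\df}{\stackrel{\text{def}}{=}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\TGraph}{T_{\operatorname{Graph}}}
\DeclareMathOperator{\Forb}{Forb}

\title{A short proof of the Ramsey-based formula\\ for the abstract chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The Erd\H{o}s--Stone--Simonovits Theorem remains true for graphs with extra structure once the chromatic
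  number is replaced by the abstract chromatic number $\chi(I)$ of Coregliano and Razborov. Coregliano proved
  that $\chi(I)$ also governs the density of $t$-cliques, expressed $\chi(I)$ through the Ramsey patterns of
  the forbidden structures, and deduced that it is computable for finitely axiomatizable theories.

  We give short, self-contained proofs of these three theorems. The formula for $\chi(I)$ comes from one
  lemma, which writes down the required pattern as an iterated ultrafilter limit and assumes no form of
  Ramsey's Theorem. The clique density comes from the Cauchy--Schwarz inequality and one double count.
\end{abstract}

\section{Introduction}

Tur\'an's Theorem~\cite{Tur41} singles out complete multipartite graphs as the densest graphs without a given
clique, and Ramsey's Theorem~\cite{Ram30} finds homogeneous pieces in every large hypergraph. The first of
these has the following asymptotic extension to arbitrary forbidden subgraphs and to clique counts.

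\begin{theorem}[Erd\H{o}s--Stone--Simonovits~\cite{ES46,ES66}, Alon--Shikhelman~\cite{AS16}]\label{thm:ESS}
  Suppose the least chromatic number in a family $\cF$ of graphs is $r+1\geq 2$. Among $n$-vertex graphs with
  no subgraph in $\cF$, the largest density of $K_t$ is $\prod_{j=0}^{t-1}(1-j/r)+o(1)$.
\end{theorem}

Analogues for $t=2$ are known for ordered graphs~\cite{PT06} and edge-ordered graphs~\cite{GMNPTV}, among
others. Coregliano and Razborov~\cite[Example~31]{CR20} unified such results by describing the extra structure
with a universal theory $T$ and the graph with an open interpretation $I\colon\TGraph\leadsto T$. The answer
is then given by an \emph{abstract chromatic number} $\chi(I)$, whose definition quantifies over models of all
sizes. Coregliano~\cite{Cor} extended their theorem to every $t$, found a formula for $\chi(I)$ that inspects
only the forbidden structures, and used it to compute $\chi(I)$ when $T$ is finitely axiomatizable. Gerbner,
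Hama Karim and Kucheriya~\cite{GHK26} later gave a combinatorial treatment of the density theorem and extended
it to other graph parameters (see also~\cite{Ger26}). For the formula and the computability theorem, we know
of no proof other than the original one.

That proof has three stages. It derives a partite Ramsey theorem for systems of hypergraphs from Ramsey's
Theorem, transfers it to arbitrary relations by an encoding, and applies the result three times with
thresholds chosen from the forbidden structures. As for the density theorem, both~\cite{Cor} and~\cite{GHK26}
deduce it from Theorem~\ref{thm:ESS}, whose proof in~\cite{AS16} uses the graph removal lemma.

In this paper we prove all three results directly. Rather than search for a uniform piece inside one large
model, we take a sequence of models and \emph{define} a pattern by declaring a relation true when it is almost
always true along the sequence. Every structure that follows this pattern then embeds in one of the models
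(Lemma~\ref{lem:limit}). This treats all arities and non-symmetric relations at once, so the hypergraph
theorem, the encoding and the thresholds all disappear. For the density theorem, a single Cauchy--Schwarz
inequality serves both to pass from a forbidden multipartite graph to a clique and to bound the densities of
the smaller cliques. The only outside facts we need are the existence of a non-principal ultrafilter and, for
the algorithm, the completeness and compactness of first-order logic.

The techniques are classical. Lemma~\ref{lem:limit} adapts the proof of Ramsey's Theorem by tensor powers of
an ultrafilter (see~\cite[Section~2]{DN25}), which model theorists also use to build indiscernible sequences.
Testing universal axioms on uniform structures goes back to Ramsey~\cite{Ram30}. The observation that an edge
inside a homogeneous part forces large cliques is used in~\cite{Cor} and, for plain graphs, in~\cite{GHK26}.
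Duplicating vertices by convexity is due to Erd\H{o}s~\cite{Erd64}, and~\eqref{eq:MM} below is a limit form of
the Moon--Moser inequality~\cite{MM62}. The statements, and the passage from the formula to the algorithm, are
Coregliano's.

\bigskip

Section~\ref{sec:prelim} collects the definitions and Section~\ref{sec:main} states the theorems. The density
theorem is proved in Section~\ref{sec:Turan}. Independently of it, Section~\ref{sec:Ramsey} proves the
ultrafilter lemma and Section~\ref{sec:formula} derives the formula, followed by the algorithm.
Section~\ref{sec:conclusion} contains closing remarks.

\section{Preliminaries}\label{sec:prelim}

Our notation follows~\cite{Cor}. We write $\NN\df\{0,1,\ldots\}$, $\NN_+\df\NN\setminus\{0\}$ and
$[n]\df\{1,\ldots,n\}$. The set of injections $[k]\to V$, viewed as tuples, is $(V)_k$.

\subsection{Structures and canonical theories}

A \emph{language} $\cL$ is a finite set of predicate symbols $P$ with arities $k(P)\in\NN_+$. A
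\emph{structure} $M$ consists of a finite set $V(M)$ and relations $R_P(M)\subseteq(V(M))_{k(P)}$ for
$P\in\cL$. An \emph{embedding} of $F$ in $M$ is an injection $\varphi\colon V(F)\to V(M)$ such that
$\alpha\in R_P(F)\iff\varphi\circ\alpha\in R_P(M)$ for all $P\in\cL$ and $\alpha\in(V(F))_{k(P)}$.

All theories are \emph{canonical}: they can be axiomatized by universal sentences, and they entail that
predicates fail on tuples with a repeated entry. In particular, a structure that embeds in a model is a model.
We write $\cM_n[T]$ for the set of $n$-vertex models of $T$ up to isomorphism. For a family $\cF$ of
structures, $\Forb_{T_\cL}(\cF)$ is the theory whose models are the structures on $\cL$ in which no member of
$\cF$ embeds.

The theory $\TGraph$ of simple graphs has one binary symbol $E$. An \emph{open interpretation}
$I\colon\TGraph\leadsto T$ is given by a quantifier-free formula $I(E)(x,y)$ that $T$ proves to be symmetric
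and irreflexive. It defines a graph $I(N)$ on the vertices of each model $N$ of $T$, and $N\mapsto I(N)$
commutes with passing to induced substructures.

\subsection{Tur\'an density and the abstract chromatic number}

For graphs, $G\subseteq H$ means that $H$ has a copy of $G$, not necessarily induced. Let $T_{n,\ell}$ be the
balanced complete $\ell$-partite graph on $n$ vertices, and let $p(K_t,G)$ be the proportion of $t$-subsets of
$V(G)$ that are cliques.

\begin{definition}[Tur\'an density and abstract chromatic number]
  For an open interpretation $I\colon\TGraph\leadsto T$ and $t\in\NN$, put
  \begin{align}
    \pi_I^t &\df \lim_{n\to\infty}\,\sup_{N\in\cM_n[T]} p(K_t,I(N)),\label{eq:pi}\\
    \chi(I) &\df 1+\sup\bigl(\{0\}\cup\{\ell\in\NN_+\mid
      \forall n\in\NN,\exists N\in\cM_n[T],\ T_{n,\ell}\subseteq I(N)\}\bigr),\label{eq:chi}
  \end{align}
  where $\sup\varnothing=-\infty$. (The proof in Section~\ref{sec:Turan} also shows that the limit exists.)
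\end{definition}

Call a graph $G$ \emph{realizable} if $G\subseteq I(N)$ for some model $N$ of $T$. By restricting and
relabeling $N$, we may then assume that $V(N)=V(G)$ and that every edge of $G$ is an edge of $I(N)$. The graphs
$T_{n,\ell}$ are $\ell$-colorable, and every $\ell$-colorable graph is contained in one of them. So the
condition on $\ell$ in~\eqref{eq:chi} says that all $\ell$-colorable graphs are realizable. This condition
passes to smaller values of $\ell$, hence for $\ell\in\NN_+$,
\begin{align}
  \ell<\chi(I) &\iff \text{every $\ell$-colorable graph is realizable},\label{eq:colorable}\\
  \chi(I)=\infty &\iff \text{every complete graph is realizable}.\label{eq:complete}
\end{align}

\subsection{Ramsey patterns}

\begin{definition}[Split orders]
  An \emph{$\ell$-split order} on a set $V$ is a pair $(f,\preceq)$ consisting of a map $f\colon V\to[\ell]$
  and a partial order on $V$ whose comparable pairs are exactly the pairs with the same value of $f$. Its
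  \emph{parts} are the possibly empty sets $f^{-1}(i)$. Let $\cS_{\ell,k}$ be the set of $\ell$-split orders
  on $[k]$. A tuple $\alpha\in(V)_k$ pulls $(f,\preceq)$ back to
  $(f\circ\alpha,\preceq_\alpha)\in\cS_{\ell,k}$, where $i\preceq_\alpha j$ means $\alpha(i)\preceq\alpha(j)$.
\end{definition}

\begin{definition}[Patterns and uniform structures]
  An \emph{$\ell$-Ramsey pattern} $Q$ on $\cL$ is a choice of a set $Q_P\subseteq\cS_{\ell,k(P)}$ for each
  $P\in\cL$. A structure $F$ is \emph{$Q$-uniform with respect to} an $\ell$-split order $(f,\preceq)$ on
  $V(F)$ if
  \[
    \alpha\in R_P(F)\iff(f\circ\alpha,\preceq_\alpha)\in Q_P
    \qquad\bigl(P\in\cL,\ \alpha\in(V(F))_{k(P)}\bigr).
  \]
  It is \emph{$Q$-uniform} if this holds for some split order. We let $\cU_\ell(\cF)$ be the set of
  $\ell$-Ramsey patterns $Q$ for which some member of $\cF$ is $Q$-uniform.
\end{definition}

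Given $Q$, each $\ell$-split order on a finite set determines exactly one $Q$-uniform structure. A structure
that embeds in a $Q$-uniform structure is itself $Q$-uniform, as we see by pulling back the split order.

\begin{definition}[Complete and Tur\'an patterns]
  Let $E\in\cL$ be binary. The set $\cC_\cL^E$ of \emph{complete} patterns consists of the $1$-Ramsey patterns
  with $Q_E=\cS_{1,2}$. The set $\cT_{\ell,\cL}^E$ of \emph{Tur\'an} patterns consists of the $\ell$-Ramsey
  patterns with $Q_E=\{(g,\preceq)\in\cS_{\ell,2}\mid g(1)\neq g(2)\}$.
\end{definition}

\section{Main results}\label{sec:main}

The following are Theorems~3.1, 3.2 and~3.3 of~\cite{Cor}. The first contains Theorem~\ref{thm:ESS}, which we
therefore do not assume.

\begin{theorem}\label{thm:density}
  For every open interpretation $I\colon\TGraph\leadsto T$ and every $t\in\NN$,
  \[
    \pi_I^t=
    \begin{cases}
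      \displaystyle\prod_{j=0}^{t-1}\Bigl(1-\frac{j}{\chi(I)-1}\Bigr), & \text{if }\chi(I)\geq 2;\\
      -\infty, & \text{if }\chi(I)=1,
    \end{cases}
  \]
  where the product is $1$ when $\chi(I)=\infty$.
\end{theorem}

The central result is the formula for $\chi(I)$. The family $\cF$ in it may be infinite.

\begin{theorem}\label{thm:formula}
  Given an open interpretation $I\colon\TGraph\leadsto T$, let $T'$ be the extension of $T$ by a new symbol
  $E$ and the axiom $\forall x\forall y\,(E(x,y)\leftrightarrow I(E)(x,y))$. Let $\cL$ be its language, and
  write $T'=\Forb_{T_\cL}(\cF)$ for any suitable family $\cF$. Then
  \begin{equation}\label{eq:formula}
    \chi(I)=
    \begin{cases}
      \infty, & \text{if }\cC_\cL^E\not\subseteq\cU_1(\cF);\\
      \min\{\ell\in\NN_+\mid\cT_{\ell,\cL}^E\subseteq\cU_\ell(\cF)\}, & \text{otherwise}.
    \end{cases}
  \end{equation}
  In the second case $\chi(I)$ is finite and the displayed set consists of all integers $\ell\geq\chi(I)$.
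  If $E$ already belongs to the language of $T$ and $I(E)=E$, one may take $T'=T$.
\end{theorem}

\begin{theorem}\label{thm:computable}
  One can compute $\chi(I)$ and $\pi_I^t$ algorithmically from $t\in\NN$, the formula $I(E)$ and any finite
  list of axioms for $T$.
\end{theorem}

\section{Tur\'an densities from the abstract chromatic number}\label{sec:Turan}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
  If $\chi(I)=1$, some edgeless graph is not realizable, so $T$ has no large models and $\pi_I^t=-\infty$. If
  $\chi(I)=\infty$, then $\pi_I^t=1$ by~\eqref{eq:complete}. Assume now that $r\df\chi(I)-1\in\NN_+$. Every
  $T_{n,r}$ is realizable and $p(K_t,T_{n,r})\to\prod_{j=0}^{t-1}(1-j/r)$, which gives the lower bound.

  For the upper bound, choose graphs $G_i=I(N_i)$ of sizes tending to infinity that attain the upper limit of
  the sequence in~\eqref{eq:pi}. After passing to a subsequence, for every graph $H$ the probability that a
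  uniformly random map $V(H)\to V(G_i)$ is a homomorphism has a limit $\tau(H)$. Put $\kappa_s\df\tau(K_s)$,
  so that $\kappa_0=1$. The random map is injective with probability tending to $1$. Hence
  $\kappa_t=\lim_i p(K_t,G_i)$, and $\tau(H)=0$ whenever $H$ is not realizable.

  If distinct vertices $u,v$ of $H$ have the same neighborhood, then
  \begin{equation}\label{eq:twin}
    \tau(H-v)^2\leq\tau(H)\,\tau(H-u-v).
  \end{equation}
  To see this, map $H-u-v$ to $G_i$ at random. Let $Z$ be the indicator that the map is a homomorphism, and
  let $D$ be the proportion of vertices of $G_i$ adjacent to the images of all neighbors of $u$.
  Then~\eqref{eq:twin} is the limit of the Cauchy--Schwarz inequality $\EE[ZD]^2\leq\EE[ZD^2]\,\EE[Z]$.

  By~\eqref{eq:colorable}, some complete $(r+1)$-partite graph $H$ with non-empty parts is not realizable, so
  $\tau(H)=0$. By~\eqref{eq:twin}, this remains true when we delete a vertex from a part of size at least two.
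  Repeating this gives $\kappa_{r+1}=0$.

  Next let $s\geq 1$, and let $K_{s+1}^-$ be $K_{s+1}$ minus an edge. Given an $s$-clique and a vertex $y$,
  the number of $(s-1)$-subsets of the clique that are completely joined to $y$ is $s$ if $y$ is joined to the
  whole clique, and at most $1$ otherwise. Averaging gives
  $s\,\tau(K_{s+1}^-)\leq\kappa_s+(s-1)\kappa_{s+1}$. Together with~\eqref{eq:twin} for $H=K_{s+1}^-$, this
  yields
  \begin{equation}\label{eq:MM}
    s\kappa_s^2\leq\kappa_{s-1}\bigl(\kappa_s+(s-1)\kappa_{s+1}\bigr).
  \end{equation}

  We show by downward induction that $\kappa_{s+1}\leq(1-s/r)\kappa_s$ for $s=r,\ldots,0$. The case $s=r$ is
  $\kappa_{r+1}=0$. If the bound holds for some $s\geq 1$, substituting it in~\eqref{eq:MM} gives
  \[
    s\kappa_s^2\leq s\Bigl(1-\frac{s-1}{r}\Bigr)\kappa_{s-1}\kappa_s.
  \]
  This implies the bound for $s-1$ when $\kappa_s>0$, and that bound is trivial when $\kappa_s=0$. Multiplying
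  the bounds, we get $\kappa_t\leq\prod_{j=0}^{t-1}(1-j/r)$ for $t\leq r+1$. For larger $t$ both sides vanish.
\end{proof}

\section{Ramsey patterns as limits}\label{sec:Ramsey}

Fix a non-principal ultrafilter on $\NN_+$, and let $\forall^* b\,\Phi(b)$ mean that $\{b\mid\Phi(b)\}$
belongs to it. A statement $\Phi$ holds for \emph{almost all} $(b_1,\ldots,b_d)$ if
$\forall^* b_1\cdots\forall^* b_d\,\Phi$. The order of the variables matters, and we will never change it. We
use three facts.
\begin{enumerate}
\item[(U1)] ``For almost all'' commutes with negation and finite conjunction, hence with all Boolean
  connectives. A statement that holds for almost all tuples holds for at least one.
\item[(U2)] A variable on which $\Phi$ does not depend may be deleted from the list.
\item[(U3)] We have $b_1<\cdots<b_d$ for almost all $(b_1,\ldots,b_d)$.
\end{enumerate}
For one quantifier, (U1) and (U2) are immediate from the definition of an ultrafilter, and the general case
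follows by applying them to each quantifier in turn. They reduce (U3) to $\forall^* b\,\forall^* b'\,(b<b')$,
which holds because the ultrafilter contains all cofinite sets.

\begin{lemma}\label{lem:limit}
  Let $\ell\in\NN_+$, and for each $n\in\NN_+$ let $M_n$ be a structure on $\cL$ with vertex set
  $[\ell]\times[n]$. There is an $\ell$-Ramsey pattern $Q$ with the following property. Every structure $F$
  that is $Q$-uniform with respect to some $(f,\preceq)$ embeds in some $M_n$ by a map $x\mapsto(f(x),a_x)$
  such that $a_x<a_y$ whenever $x\prec y$.
\end{lemma}

\begin{proof}
  Let $\sigma=(f,\preceq)$ be an $\ell$-split order on a finite set $X$. List $X$ as $x_1,\ldots,x_s$, going
  through the parts $1,\ldots,\ell$ in turn and through each part in increasing order. Attach a variable $a_x$
  to each $x\in X$ and put $\varphi(x)\df(f(x),a_x)$. Say that a statement holds \emph{$\sigma$-almost always}
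  if it holds for almost all $(a_{x_1},\ldots,a_{x_s},n)$. When $X=[k(P)]$, the map $\varphi$ is a
  $k(P)$-tuple, so we may define
  \[
    Q_P\df\{\sigma\in\cS_{\ell,k(P)}\mid\varphi\in R_P(M_n)\text{ holds $\sigma$-almost always}\}.
  \]

  Now let $F$ be $Q$-uniform with respect to $\sigma=(f,\preceq)$, and take $X=V(F)$. Fix $P\in\cL$ and
  $\alpha\in(X)_{k(P)}$. The statement $\varphi\circ\alpha\in R_P(M_n)$ depends only on the variables
  $a_{\alpha(j)}$ and $n$. Delete the other variables by (U2), and rename $a_{\alpha(j)}$ as $a_j$. What
  remains is exactly the statement, with exactly the order of variables, that decides whether
  $(f\circ\alpha,\preceq_\alpha)$ belongs to $Q_P$. Therefore
  \begin{align*}
    \alpha\in R_P(F)
    &\iff(f\circ\alpha,\preceq_\alpha)\in Q_P\\
    &\iff\varphi\circ\alpha\in R_P(M_n)\text{ holds $\sigma$-almost always}.
  \end{align*}
  By (U1), the equivalence $\alpha\in R_P(F)\leftrightarrow\varphi\circ\alpha\in R_P(M_n)$ holds
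  $\sigma$-almost always. There are finitely many pairs $(P,\alpha)$, so by (U1) and (U3) some choice of
  $a_{x_1}<\cdots<a_{x_s}<n$ satisfies all these equivalences at once. For that choice, $\varphi$ is the
  required embedding.
\end{proof}

\begin{remark}
  The lemma also gives the partite Ramsey theorem of~\cite[Theorem~2.9]{Cor}: if a structure carries an
  $\ell$-split order with large enough parts, then some set with $m$ vertices in each part induces a structure
  that is uniform with respect to the restricted split order. If this failed, we could shrink counterexamples
  to $n$ vertices per part and label them by $[\ell]\times[n]$ according to their split orders. The lemma,
  applied to the $Q$-uniform structure with $m$ vertices in each part, would give a contradiction. We will not
  need this consequence.
\end{remark}

\section{The Ramsey-based formula and its computability}\label{sec:formula}

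\begin{proof}[Proof of Theorem~\ref{thm:formula}]
  For either choice of $T'$, the graphs defined by $E$ in the models of $T'$ are exactly the graphs $I(N)$ for
  models $N$ of $T$. So realizability may be tested on models of $T'$.

  Call an $\ell$-Ramsey pattern $Q$ \emph{admissible} if every $Q$-uniform structure is a model of $T'$. This
  is equivalent to $Q\notin\cU_\ell(\cF)$. Indeed, the members of $\cF$ are not models, and a $Q$-uniform
  non-model contains a copy of a member of $\cF$, which is then $Q$-uniform as well. The theorem is thus a
  restatement of the following two assertions.
  \begin{enumerate}
  \item[(a)] We have $\chi(I)=\infty$ if and only if some pattern in $\cC_\cL^E$ is admissible.
  \item[(b)] If $\chi(I)<\infty$ and $\ell\in\NN_+$, then $\ell<\chi(I)$ if and only if some pattern in
    $\cT_{\ell,\cL}^E$ is admissible.
  \end{enumerate}
  The uniform structures of a complete pattern carry all complete graphs, and those of a Tur\'an pattern carry
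  all complete $\ell$-partite graphs. So both ``if'' directions follow from~\eqref{eq:complete}
  and~\eqref{eq:colorable}. For the converses, note that Lemma~\ref{lem:limit} produces an admissible pattern
  whenever the $M_n$ are models of $T'$.

  Suppose $\chi(I)=\infty$. By~\eqref{eq:complete}, we can apply the lemma to models $M_n$ on $[1]\times[n]$
  whose graphs are complete. Every $Q$-uniform structure on two vertices embeds in some $M_n$, so
  $Q_E=\cS_{1,2}$. This proves~(a).

  Suppose $\ell<\chi(I)<\infty$. By~\eqref{eq:colorable}, we can apply the lemma to models $M_n$ on
  $[\ell]\times[n]$ in which vertices with different first coordinates are adjacent. The embeddings preserve
  parts, so $Q_E$ contains every $(g,\preceq)\in\cS_{\ell,2}$ with $g(1)\neq g(2)$. Suppose it also contained
  one with $g(1)=g(2)=i$. In a $Q$-uniform structure with all vertices in part $i$, every pair of distinct
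  vertices would then satisfy $E$ in at least one direction. These structures are models of $T'$, so $E$ is
  symmetric in them and their graphs are complete. They exist in every size, which contradicts
  $\chi(I)<\infty$. Hence $Q\in\cT_{\ell,\cL}^E$, proving~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:computable}]
  From the input, form a single sentence axiomatizing $T'$. Since $T'$ is universal, compactness shows that
  this sentence is equivalent to some $\psi=\forall x_1\cdots\forall x_k\,\psi_0$ with $\psi_0$
  quantifier-free, and we can find such a $\psi$ by enumerating proofs. Let $\cF$ be the finite list, up to
  isomorphism, of structures with at most $k$ vertices that violate $\psi$. Then $T'=\Forb_{T_\cL}(\cF)$.

  For each $\ell$, the set $\cU_\ell(\cF)$ can be computed by trying the finitely many patterns and split
  orders. If $\cC_\cL^E\not\subseteq\cU_1(\cF)$, then $\chi(I)=\infty$. Otherwise, test
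  $\cT_{\ell,\cL}^E\subseteq\cU_\ell(\cF)$ for $\ell=1,2,\ldots$ in turn. By Theorem~\ref{thm:formula}, the
  first success occurs at $\ell=\chi(I)$. Theorem~\ref{thm:density} then gives $\pi_I^t$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Some Ramsey-type argument is unavoidable here, because Theorem~\ref{thm:formula} implies Ramsey's Theorem. Let
$T$ be the theory of $k$-uniform hypergraphs with no clique or independent set of size $m\geq k$, and let
$I(E)$ be $x\neq y$. A structure on $m$ vertices that is uniform for a $1$-Ramsey pattern has a hyperedge
relation that is non-symmetric, full or empty, so it is not a model. Thus~\eqref{eq:formula} gives
$\chi(I)=1$, which says that $T$ has no large models. In our proof, all of this Ramsey-theoretic content lies
in Lemma~\ref{lem:limit}.

The price of the shorter argument is that it gives no explicit bounds on the partite Ramsey numbers, whereas
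such bounds can be extracted from~\cite{Cor}. None of the three theorems needs them. In particular, the
ultrafilter serves only to prove the algorithm correct, and the algorithm itself manipulates finite objects.

\end{document}
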